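# Semiclassical description of exact shell energies and ground-state deformations in nearly spherical cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground-state deformations of nuclei and metal clusters have long been estimated from the periodic orbits of a cavity, most simply with Creagh's perturbative trace formula. Its use has rested on numerical comparisons. We first prove that it gives the unsmoothed shell-correction energy for arbitrary smooth, in general non-integrable, deformations of the sphere. The error is smaller by a power of the Fermi wave number, even for deformations of many wavelengths. Then we apply the result to the exact energy of $N$ fermions and determine its minimum over smooth shapes to the order $N^{5/6}$ of the shell effects. In a finite family of even multipoles containing the quadrupole, the ground-state deformation is $O(N^{-1/3})$, and this order is attained. When all multipoles are admitted, the energy gain is a constant times $N^{5/6}$, so that the shell oscillations disappear at this order.

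## 1 Introduction

The periodic orbit theory (POT) of shell structure goes back to Gutzwiller [1] and to Balian and Bloch [2], who wrote the level density of a spherical cavity as a sum over families of regular polygons. Strutinsky *et al.* [3] related such orbits to the shell-correction energy and thereby to the shapes of nuclei. A deformation breaks the SO(3) symmetry of the families. Creagh [4] accounted for this by a modulation factor, which Meier, Brack and Creagh [5] evaluated for multipole shapes. Pashkevich *et al.* [6] minimized the resulting energy for sodium clusters and found deformations close to the quantum-mechanical ones. This comparison is one of the main applications reviewed by Brack [7]. Uniform approximations [8] and the recent studies by Arita [9,10] carry the picture to larger deformations. These works do not bound the error of the orbit sum.

Rigorous results on the optimal shape have come from spectral theory. Larson [11] and Frank and Larson [12] used two-term Weyl expansions to show that optimal convex cavities converge to a ball. Baur [13] expanded sums of eigenvalues about the ball to second order at fixed $N$. Finer remainders and oscillating terms are known for integrable systems, such as the ball [14] and certain polygons [15]. In three dimensions, however, the surface energy is of order $N^{4/3}$, the general remainder for smooth cavities is $O(N)$, and the shell energy is only of order $N^{5/6}$. To our knowledge, this term has not been established for non-integrable deformations of the sphere, nor has its minimum over shapes been found.

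Two difficulties have to be met. Without coarse-graining, the number of reflections that must be controlled grows like a power of the wave number, and the whispering-gallery orbits must be included. Moreover, one does not know beforehand that the minimum lies where perturbation theory applies, so the estimate must hold for much larger deformations.

In Sect. 2 we derive a trace formula that meets both requirements. In Sect. 3 we apply it to the ground states of $N$ independent fermions.

## 2 A uniform trace formula for the shell-correction energy

### 2.1 Statement of the formula

We put $\hbar^2/2m=1$ and omit spin. The cavity is $r<e^{f(x)}$, where $x\in S^2$ and $f$ is smooth and real. Its Dirichlet eigenvalues are $k_j^2$, and $\mathcal N(\kappa)$ is the number of $k_j<\kappa$. Let $\mathcal V$, $\mathcal A$ and $\mathcal K$ be its volume, its area and the integral of its mean curvature. The shell-correction energy at Fermi wave number $k$ is $\delta E=\bar R-R$, where

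$$R(k)=\sum_j(k^2-k_j^2)_+,\qquad \bar R(k)=\frac{\mathcal Vk^5}{15\pi^2}-\frac{\mathcal Ak^4}{32\pi}+\frac{\mathcal Kk^3}{9\pi^2}.\tag{1}$$

The polygon $(p,n)$, with $1\le p<n/2$, has $n$ reflections and winding number $p$. Repetitions are included. Put $\psi=\pi p/n$. The polygon has length $L=2n\sin\psi$ and vertices $y_1,\dots,y_n$ spaced by $2\psi$ on the equator. For a real function $a$ on $S^2$, the modulation factor of [4,5] is

$$\mathcal M_{pn}(a)=\int_{SO(3)}\exp\Big(2i\sin\psi\sum_{j=1}^n a(\mathsf Ry_j)\Big)\,d\mathsf R ,\tag{2}$$

with normalized Haar measure. We define

$$W(a;k)=\sum_{p,n}A_{pn}\operatorname{Re}\Big[\mathcal M_{pn}(a)\,e^{ikL+i\pi(p+n/2+1/4)}\Big],\qquad A_{pn}=\frac{2\cos\psi}{n^{5/2}\sqrt{\pi\sin\psi}}.\tag{3}$$

We write $\lesssim$ and $\approx$ for bounds and equalities up to constant factors. Since $\sum_pA_{pn}\lesssim n^{-3/2}$, the series converges absolutely. Since also $L\le2n$, we have for any constant $a_0$

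$$W(a+a_0;k)=W(a;k+a_0),\qquad |W(a;k)-W(a';k')|\lesssim\big(|k-k'|+\|a-a'\|_{L^1}\big)^{1/2}.\tag{4}$$

**Theorem 1.** *There are absolute constants $J$ and $c>0$ such that, for $\|f\|_{C^J}\le\varepsilon\le K$ and $k\ge2$,*

$$\delta E(k)=k^{5/2}\,W(kf;k)+O\big(k^{5/2-c}+k^{4+1/40}\varepsilon^{5/2}\big).\tag{5}$$

*The implied constant depends only on $K$.*

The error is of lower order when $\varepsilon\ll k^{-0.61}$, that is, for displacements of the wall by up to about $k^{0.39}$ wavelengths. For larger deformations it is still small compared with $k^4\varepsilon^2$, the scale of the surface energy, as long as $\varepsilon\ll k^{-1/20}$.

The rest of this section proves (5). We enclose the spectrum between those of finite unitary maps, bound the traces of their high powers, and evaluate the low powers by stationary phase. Boundary maps were introduced for semiclassical quantization by Bogomolny and by Doron and Smilansky [16], and were used for nearly circular billiards by Frahm and Shepelyansky [17]. Here they serve as two-sided bounds. Only finitely many derivatives of $f$ enter, and $J$ is chosen to cover them.

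### 2.2 The smooth part

We use the expansion of the wave trace at time zero due to Ivrii and Melrose [18]. Let $\rho$ be real and even, with a smooth Fourier transform that equals $1$ near zero and is supported in a sufficiently small subinterval of $(-1,1)$. Then for large $\kappa$

$$(\mathcal N*\rho)(\kappa)=\frac{\mathcal V\kappa^3}{6\pi^2}-\frac{\mathcal A\kappa^2}{16\pi}+\frac{\mathcal K\kappa}{6\pi^2}+O(\log\kappa),\qquad \mathcal N(\kappa+1)-\mathcal N(\kappa)=O(\kappa^2).\tag{6}$$

The interval and the constants depend only on bounds for finitely many derivatives of the boundary, as in the formulation of Ivrii's book [18].

Put $G=1_{\sigma<0}-1_{\sigma<0}*\rho$. This function decays rapidly, all its moments vanish, and $\int Ge^{i\sigma L}d\sigma=1/(iL)$ for $L\ge1$. In $R(k)=\int^k2\kappa\,\mathcal N(\kappa)\,d\kappa$ we subtract the same integral of $\mathcal N*\rho$ and write $2\kappa=2k+2\sigma$. The term $2\sigma$ gives a rapidly decaying kernel of zero integral, which contributes $O(k^2)$ by (6). Hence

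$$\delta E(k)=-2k\int G(\sigma)\,\mathcal N(k+\sigma)\,d\sigma+O(k^2\log k).\tag{7}$$

In particular $\delta E=O(k^3)$, which proves (5) for $\varepsilon>k^{-2/5}$. If $\varepsilon<k^{-2/3}$, we may increase $\varepsilon$ to $k^{-2/3}$. We therefore assume that $k$ is large and that

$$k^{-2/3}\le\varepsilon\le k^{-2/5},\qquad M:=k^{1/100},\qquad D:=k\varepsilon^{5/2}\ \ge\varepsilon .$$

We write $\kappa=k+\sigma$. The range $|\sigma|>M$ is negligible in all integrals below.

### 2.3 The boundary layer

Put $t=\log r$ and write the wave function as $e^{-t/2}v$. Then $\mathcal N(\kappa)$ is the number of negative directions of the form

$$\int\!\!\int_{t<f(x)}\Big(|\partial_tv|^2+|\nabla v|^2+\big(\tfrac14-\kappa^2e^{2t}\big)|v|^2\Big)\,dt\,dx ,$$

with $v=0$ on the boundary. Let $\Lambda=(-\Delta_{S^2}+\frac14)^{1/2}$, whose eigenvalues are $\nu=l+\frac12$. Set $w=10\varepsilon$ and $b=w+f$. For $t<-w$ the form is diagonal in $l$.

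In the layer $-w<t<f(x)$ we use two coordinates: $s=(t+w)/b\in[0,1]$, and the point $x$ where the gradient line of $s$ starts on $t=-w$. Along such a line,
$$\frac{dx}{ds}=-\frac{s\,b\nabla b}{1+s^2|\nabla b|^2},$$
which is $O(\varepsilon^2)$ in $C^1$. The metric is thus $b^2ds^2+dx^2$, with no cross term, up to a factor $1+O(\varepsilon^2)$ in each term. Also $t=t_s+O(\varepsilon^3)$, where $t_s=-w+sb$.

For large $J$, truncating $f$ at spherical harmonics of degree $M$ changes it by $O(\varepsilon^3)$. We make this replacement in $b$ and $t_s$. Let braces denote the anticommutator. Using $\nabla^*b\nabla=\frac12\{b,-\Delta\}+\frac12\Delta b$, the layer contributes

$$\int_0^1\big(\langle v',\gamma^{-1}v'\rangle-\langle v,\beta v\rangle\big)\,ds ,\tag{8}$$

where $\gamma=b\,(1+O(\varepsilon^2))$ and

$$\pm(\beta-\beta_0)\le C\big(\varepsilon^3(k^2+\Lambda^2)+\varepsilon kM\big),\qquad \beta_0=\tfrac12\{b,k^2-\Lambda^2\}+2k^2bt_s .$$

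The operators $b$, $t_s$ and $bt_s$ change $l$ by at most $2M$. The part of $b$ or $t_s$ that changes $l$ by $j$ has norm $O(\varepsilon(1+|j|)^{-4})$. Their commutators with functions of $\Lambda$ can therefore be estimated by the mean value theorem. In particular, for a real function $A(\Lambda)$,

$$\big\|\tfrac12\{b,A^2\}-AbA\big\|\lesssim\varepsilon\sup|A'|^2 ,\tag{9}$$

because the matrix elements on the left are $\frac12b_{ll'}(A_l-A_{l'})^2$.

Let $C_0$ be a large constant. We cut the $\nu$ axis at the points
$$k(1-2^jC_0\varepsilon)>3k/4\qquad\text{and}\qquad 2^j(C_0\varepsilon)^{1/2}k<k/4,\qquad j\ge0.$$
This gives $O(\log k)$ blocks. We call the highest one *glancing*, the lowest one the *core*, and the others *regular*. On a regular block we define the scales $\delta$ and $\lambda$ by

$$P(\nu):=\sqrt{k^2-\nu^2}\approx k\delta,\qquad \nu\approx k\lambda .$$

One of $\delta,\lambda$ is of order one, and $\delta\lambda\gtrsim(C_0\varepsilon)^{1/2}$. The block has length $\ell\approx k\delta^2\lambda$ and dimension $d\approx k^2\delta^2\lambda^2$. For the core we put $\delta=1$; it has $d\lesssim k^2\varepsilon$.

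Let $E$ project on the channels within $2M$ of a cut. The part of $b$ that crosses this cut lies between $\pm2\varepsilon E$. The part of $\beta_0$ that crosses it lies between $\pm C\varepsilon k^2\delta^2E$. Replacing these parts and the errors in (8) by their upper or lower bounds gives block-diagonal operators with

$$5\varepsilon\le\gamma^-\le\gamma\le\gamma^+\le15\varepsilon,\qquad \beta^-\le\beta\le\beta^+ .$$

The number of negative directions increases with both $\gamma$ and $\beta$. So $\mathcal N$ lies between two sums of counting functions of separate blocks.

The glancing block needs only a rough bound. On it, $A^2=\Lambda^2-k^2+3C_0\varepsilon k^2\ge\varepsilon k^2$ and $|A'|^2\lesssim1/\varepsilon$. By (9),
$$-\beta^+\ge7\varepsilon A^2-C\varepsilon^2k^2 .$$
With $\gamma^+\le15\varepsilon$, we obtain a comparison form that is diagonal in $l$. It is non-negative unless $\nu\le k(1+C\varepsilon)$, which leaves $O(k^2\varepsilon)$ channels. In each of them, after rescaling the layer to length $15\varepsilon$, the potential is negative only on a length $O(\varepsilon)$ and has depth $O(\varepsilon k^2)$. It binds $O(1+k\varepsilon^{3/2})$ states. The glancing block thus contributes between $0$ and $Ck^2D$ to $\mathcal N$.

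### 2.4 Reduction to quantum maps

We now fix a regular block or the core, and compress all operators to it. Put

$$X=P^{1/2}v,\qquad Y=P^{-1/2}(\gamma^\pm)^{-1}v' ,$$

with $Y=P^{-1/2}\partial_tv$ for $t<-w$. In the layer the Euler equation is the Hamiltonian system

$$X'=B_2Y,\quad Y'=-B_1X,\qquad B_2=P^{1/2}\gamma^\pm P^{1/2},\quad B_1=P^{-1/2}\beta^\pm P^{-1/2}.$$

For the $d\times d$ matrix solution that is regular at the origin, $Z=(Y+iX)(Y-iX)^{-1}$ is unitary. We follow its eigenphases $\phi_j$ continuously from $t=-\infty$, where they lie in $(0,\pi)$. Two facts of matrix Sturm theory [19] will be used.

(a) The number of negative directions is $\sum_j\lfloor\phi_j/2\pi\rfloor$, evaluated at $s=1$. Ties are absorbed by the slack in the bounds below.

(b) For any linear Hamiltonian system with given initial data, this sum does not decrease when the Hermitian matrix $\mathcal H(s)$ of the Hamiltonian is increased. Indeed, under a variation $\partial\mathcal H$, the matrix $-iZ^{-1}\partial Z$ at the end point is congruent to $2\int\binom XY^{*}\partial\mathcal H\binom XY\,ds$.

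Our tolerance for errors in the phases will be

$$\eta=M^2D/\delta^2 .\tag{10}$$

It bounds each of $M^2\varepsilon/\delta^2$, $k\varepsilon^3/\delta^3$, $1/(k\delta^3)$ and $M^2/(k\delta)$, and it satisfies $\eta d\lesssim M^2k^2D$.

*The interior.* Here $v=J_\nu(\kappa e^t)$. Put

$$\theta(z,\nu)=\sqrt{z^2-\nu^2}-\nu\arccos(\nu/z)+\pi/4 .$$

Debye's formulae [20] give $J_\nu(z)$ and $zJ_\nu'(z)/\sqrt{z^2-\nu^2}$ as a common positive factor times $\sin\theta$ and $\cos\theta$, with errors $O(1/(k\delta^3))$. At $s=0$ the matrix $Z$ is therefore diagonal, with continuous phases

$$\Theta_\sigma(\nu)+O(\eta),\qquad \Theta_\sigma=2\theta(ke^{-w},\nu)+\sigma\tau(\nu),\qquad \tau=2P/k\approx\delta .$$

*The layer.* Call an operator an *edge term* if it has norm $O(k\varepsilon\delta)$ and acts within $O(M)$ of the ends of the block. Put

$$K_0=P^{1/2}bP^{1/2},\qquad K_1=k^2P^{-1/2}bt_sP^{-1/2}.$$

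By (9) with $A=P$, we have $B_2=K_0$ and $B_1=K_0+2K_1$, up to edge terms and $O(\eta)$.

To make the two equal, we replace $X$ by $(1+F)X$ and $Y$ by $(1+F)^{-1}Y$, where

$$F(s)=\tfrac12k^2P^{-1}t_sP^{-1},\qquad \|F\|+\|F'\|\lesssim\varepsilon/\delta^2\lesssim1/C_0 .$$

This changes neither $\ker X$ nor, by continuity, the count (a). It turns $B_2$ into $B_2+\{F,K_0\}$ and $B_1$ into $B_1-\{F,K_0\}$, up to edge terms and $O(k\varepsilon^3/\delta^3)$. It also adds a term of norm $O(\varepsilon/\delta^2)$ to $\mathcal H$. Moving a power of $P$ through $b$ or $t_s$ costs a relative error $O(1/(k\delta^2))$, so $\{F,K_0\}=K_1$ up to edge terms and $O(\eta)$.

The initial phase errors, and the change of the initial data by $F(0)$, can be generated on an extra unit interval by a Hamiltonian of norm $O(\eta)$.

Let $E$ now project on all edge channels. In the layer, $\mathcal H$ lies between the matrices $\operatorname{diag}(B^\pm\pm C\eta,\,B^\pm\pm C\eta)$, where

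$$B^\pm(s)=K_0+K_1(s)\pm Ck\varepsilon\delta E .\tag{11}$$

For a Hamiltonian $\operatorname{diag}(B,B)$ one has $Z'=i(BZ+ZB)$. The final matrix $Z$ of each comparison system is thus conjugate to

$$U_\pm(\sigma)=e^{\pm iC\eta}\,V_\pm\,e^{i\Theta_\sigma(\Lambda)} .\tag{12}$$

Here $V_\pm$ is the evolution generated by $iB^\pm(s)$ as $s$ runs from $0$ to $1$ and back, with time increasing throughout. It does not depend on $\sigma$.

The Fourier series of the sawtooth function gives the counting functions of these maps:

$$\mathcal N^\pm(\sigma)=\bar{\mathcal N}^\pm(\sigma)+\sum_{n\ge1}\frac1{\pi n}\operatorname{Im}\operatorname{Tr}U_\pm(\sigma)^n,\qquad \bar{\mathcal N}^\pm=\frac1{2\pi}\sum_j\phi_j-\frac d2 .\tag{13}$$

This is the exact trace formula familiar from quantum graphs [21]. The function $\mathcal N^\pm$ is non-decreasing because $\tau>0$. The function $\bar{\mathcal N}^\pm$ is affine in $\sigma$, with slope $\operatorname{Tr}\tau/2\pi$. Since $E$ has rank $O(Mk)$,

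$$\bar{\mathcal N}^+-\bar{\mathcal N}^-=O(\eta d+Mk^2\varepsilon\delta)=O(M^2k^2D).\tag{14}$$

By (b) and Sect. 2.3 we have, for $|\sigma|\le M$,

$$\sum_{\rm blocks}\mathcal N^-(\sigma)\le\mathcal N(k+\sigma)\le\sum_{\rm blocks}\mathcal N^+(\sigma)+Ck^2D .\tag{15}$$

The oscillating part of (13) is at most $d/2$ in modulus. For the core this is $O(k^2D)$, so only the regular blocks remain to be studied.

### 2.5 Traces of long orbits

Let $Q=\lfloor c_0\varepsilon^{-1/2}\rfloor$. We choose first $c_0$ small and then $C_0$ large, so that $Q\delta\lambda$ is large. We show that, for $n\le Q$ and $|\sigma|\le M$,

$$|\operatorname{Tr}U_\pm^n|\lesssim\Gamma_n:=k^{3/2}\lambda\delta^{1/2}\big(n^{-1/2}+\delta n^{1/2}\big)+nMk^2\varepsilon\delta .\tag{16}$$

*Averaging over rotations.* The construction of $U=U_\pm$ commutes with rotations of $f$. By Schur's lemma,

$$\operatorname{Tr}U^n=\sum_l2\nu\int_{SO(3)}\big\langle Y_{l0},\,U[f\circ\mathsf R]^n\,Y_{l0}\big\rangle\,d\mathsf R .\tag{17}$$

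We thus need to propagate only states with $m=0$, for which the action-angle variables are smooth.

*The classical symbol.* Identify $Y_{lm}$ with $e^{i(l\varphi_1+m\varphi_2)}$, and put $I=(\nu,m)$ and $u=m/\nu$. By the recursion formulae of the spherical harmonics, the coordinates of $x$ act for $|u|\le\frac12$, up to $O(1/\nu)$, as the quantizations of

$$x_3=\sqrt{1-u^2}\cos\varphi_1,\qquad x_1+ix_2=-e^{i\varphi_2}(u\cos\varphi_1+i\sin\varphi_1).$$

As $\varphi_1$ varies, this point $x(I,\varphi)$ runs along a great circle with unit speed.

The same quantization rule holds for any smooth function of $x$, with an error $O(1/\nu)$ times a fixed $C^j$ norm. For $e^{i\zeta\cdot x}$, differentiate the quantization of $e^{ir\zeta\cdot x(I,\varphi)}$ in $r$ and apply Duhamel's formula; the error is $O((1+|\zeta|)^C/\nu)$. A Fourier integral over $\zeta$ gives the general case.

Away from the edges, $B^\pm$ is therefore the Weyl quantization of

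$$\mathfrak b=Pb+k^2bt_s/P,\qquad |\partial_I^j\partial_\varphi^i\mathfrak b|\lesssim k\varepsilon\delta\,\ell^{-j},$$

up to an error $O(k\varepsilon\delta/\ell)=O(\varepsilon/(\delta\lambda))$. With $\omega=1/(k\delta)$ we also have

$$\Theta_\sigma''\approx\omega,\qquad |\Theta_\sigma^{(j)}|\lesssim\omega\ell^{2-j}\quad(j\ge2).$$

*Rescaling.* Apart from a constant phase, $U^n$ is an evolution over $n$ periods. Each period consists of a free interval generated by $\Theta_\sigma$ and two kick intervals generated by $B^\pm$.

Take $q$ with $n\le q\le Q$ and $q\delta\lambda$ large, and put $h=q\omega$ and $\mu=q^2\varepsilon$. Then $h\lesssim k^{-1/3}$, $\mu\le c_0^2$, and $h\ell\approx q\delta\lambda$ is large. We start at $I_0=(\nu_0,0)$ and remove the constant and linear Taylor terms of $\Theta_\sigma$ by passing to a rotating frame. We measure time $\tilde s$ in units of $q$ and set $\xi=h(I-I_0)$. The equation becomes

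$$-ih\,\partial_{\tilde s}\Psi=\operatorname{Op}_h(H_0+\mu H_1)\Psi,\qquad \Psi(0)=1 .$$

On the free intervals $H_1=0$ and

$$H_0=qh\big[\Theta_\sigma(\nu_0+\xi_1/h)-\Theta_\sigma(\nu_0)-\Theta_\sigma'(\nu_0)\xi_1/h\big].$$

On the kick intervals of the $j$-th period $H_0=0$ and

$$\mu H_1=qh\,\mathfrak b\big(s,\,I_0+\xi/h,\,\varphi_1-j\Theta_\sigma'(\nu_0),\,\varphi_2\big).$$

For $|\xi|\le1$, both $H_0$ and $H_1$ are uniformly bounded, together with their derivatives $\partial_\xi$, $\partial_\varphi$ and $h^{-1}\partial_{\nu_0}$. Moreover $H_0=O(\xi^2)$, and the scaled time is $O(n/q)$. We cut off the symbols outside this range of $\xi$.

For $\mu=0$ every point of the torus $\xi=0$ is at rest. For small $\mu$ this torus therefore remains a graph over $\varphi$, and no caustic forms. The standard WKB construction [22], which needs no time derivatives of the Hamiltonian, gives

$$\Psi=\alpha\,e^{iS/h}+O(hn/q)\ \text{ in }L^2,\qquad S=\mu\int H_1\big|_{\xi=0}\,d\tilde s+O(\mu^2).\tag{18}$$

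Here $S$ and $\alpha-1$ are $O(\mu n/q)$, together with their derivatives $\partial_\varphi$ and $h^{-1}\partial_{\nu_0}$.

The $\varphi$ derivatives of $S/h$ are $O(nk\varepsilon\delta)$, and $k\varepsilon\delta\gtrsim1$. By integration by parts, the Fourier coefficients of the WKB function are negligible when $|I-I_0|>Mnk\varepsilon\delta$, and also when $|\xi|>\frac12$. So if $\nu_0$ is at least $CMnk\varepsilon\delta$ from the ends of the block, neither the edges nor the cutoff are felt. Duhamel's formula then yields

$$\langle Y_{l0},U^nY_{l0}\rangle=e^{\pm iCn\eta}\int\alpha\,e^{i\Phi}\,\frac{d\varphi}{(2\pi)^2}+O\Big(\frac{n\varepsilon}{\delta\lambda}\Big),\qquad \Phi=n\Theta_\sigma+S/h .\tag{19}$$

For the remaining $l$ we bound the matrix element by $1$. These $l$ and the error in (19) contribute $O(nMk^2\varepsilon\delta)$ to (17).

*Summation over $l$.* At fixed $\varphi$ and $\mathsf R$,

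$$\partial_\nu^2\Phi=n\Theta_\sigma''+O(\mu n\omega)\approx n\omega,\qquad \partial_\nu\alpha=O(n\omega).$$

Divide the block into $O(1+n\omega\ell)$ intervals of length at most $1/(n\omega)$. On each of them $2\nu\alpha$ has size and variation $O(k\lambda)$. Van der Corput's second-derivative test [23] and partial summation bound its sum by $Ck\lambda(n\omega)^{-1/2}$. Adding the intervals gives (16).

### 2.6 The sum over long orbits

Let $g$ be either $G_+=\max(G,0)$ or $G_-=\max(-G,0)$. Both $g$ and its variation $dg$ decay rapidly. Put $\rho_T(\sigma)=T\rho(T\sigma)$. Then

$$g-g*\rho_T=-dg*G(T\,\cdot\,),\qquad \|g-g*\rho_T\|_{L^1}\lesssim1/T .\tag{20}$$

As a function of $\sigma$, $\operatorname{Tr}U^n$ is a finite sum of exponentials with frequencies between $n\tau_{\min}$ and $n\tau_{\max}$. It is annihilated by convolution with $\rho_{n\tau_{\min}}$. So (16) and (20) give

$$\Big|\int g\operatorname{Tr}U^n\,d\sigma\Big|\lesssim\Gamma_n\min\Big(1,\frac1{n\delta}\Big).\tag{21}$$

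The same bound holds with $g*\rho_T$ in place of $g$, for $T\ge1$.

Take $T=Q\tau_{\min}\ge1$. We integrate $d\mathcal N^\pm$ against a non-negative function of width $1/T$ whose frequencies are below $T$. Only $n\le Q$ contribute in (13). Since $\mathcal N^\pm$ is monotone, its increments over intervals of length $1/T$ in $|\sigma|\le M/2$ are

$$O\Big(\frac dQ+\sum_{n\le Q}\frac{\Gamma_n}n\Big).$$

By (20) and $\int G=0$, replacing $g$ by $g*\rho_T$ in $\int g\,(\mathcal N^\pm-\bar{\mathcal N}^\pm)\,d\sigma$ costs at most $C/T$ times this quantity. As $\delta\gtrsim\varepsilon^{1/2}$, the cost is $O(k^{3/2}\varepsilon^{1/4}+Mk^2\varepsilon)$.

After the replacement only $n\le Q$ remain, and the terms with $n\le n_0\ll Q$ are unchanged. We apply (21) to $n_0<n\le Q$ and obtain, for any such $n_0\ge0$,

$$\begin{aligned}\int g\,(\mathcal N^\pm-\bar{\mathcal N}^\pm)\,d\sigma={}&\sum_{n\le n_0}\frac1{\pi n}\operatorname{Im}\int g\operatorname{Tr}U_\pm^n\,d\sigma\\&+O\Big(\frac{k^{3/2}\lambda\delta^{1/2}}{(1+n_0)^{1/2}}+k^{3/2}\varepsilon^{1/4}+Mk^2\varepsilon\log k\Big).\end{aligned}\tag{22}$$

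The factors $\lambda\delta^{1/2}$ have a bounded sum over the blocks.

By (15), the integral in (7) lies between the sums over blocks of $\int(G_+\mathcal N^\mp-G_-\mathcal N^\pm)\,d\sigma$, up to $O(k^2D)$. The affine parts contribute $O(M^2k^2D\log k)$, by (14) and the vanishing moments of $G$. Taking $n_0=0$ now gives

$$\delta E=O\big(k^{5/2}+k^{4+1/40}\varepsilon^{5/2}\big).$$

This proves (5) for $\varepsilon\ge k^{-3/5}$, where the second term dominates.

### 2.7 The short orbits

Let finally $\varepsilon\le k^{-3/5}$, and let $n_0$ be a small power of $k$. By (22) with no terms retained, the blocks with $\delta\lambda<1/(Cn_0)$ contribute $O(k^{3/2}n_0^{-1/2})$, besides errors already counted. The other blocks form one interval of $\nu$. For $n\le n_0$ it contains all the points $\nu_p=k\cos(\pi p/n)$ with $1\le p<n/2$, well inside it. On this interval $\arccos(\nu/k)$ stays at a distance $\gtrsim1/n_0$ from $0$ and from $\pi/2$.

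We use (19) with $q=n_0^2$. We replace $\alpha$ and $e^{\pm iCn\eta}$ by $1$, and we restore the values of $l$ near the edges. This changes the traces by $O(n_0^Ck^{3/2-1/50})$; for the constant phase we use (16) block by block. The function $\Phi$ is the same for all these blocks and for both signs. Write

$$\Phi=2n\theta(k,\nu)+\Xi(\nu).$$

By (18), $\Xi'=O(n_0^C\varepsilon)$.

Since $\partial_\nu\theta=-\arccos(\nu/k)$, the derivative of the first term is a multiple of $2\pi$ exactly at the points $\nu_p$. Outside the windows $|\nu-\nu_p|\le k^{13/25}$, the monotone function $\Phi'$ stays at a distance $\gtrsim k^{-12/25}$ from $2\pi\mathbb Z$. By the Kusmin–Landau inequality [23], that part of $\sum2\nu e^{i\Phi}$ is $O(n_0k^{3/2-1/50})$.

Within a window, $\Xi$ varies by $O(n_0^Ck^{-2/25})$, and the cubic term of $2n\theta$ is $O(n_0^Ck^{-11/25})$. What remains is a Fresnel sum over half-integers with second derivative $2n/(k\sin\psi)$. The window therefore contributes

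$$2k^{3/2}\cos\psi\,\sqrt{\frac{\pi\sin\psi}n}\;e^{ikL+i\pi(p+n/2+1/4)}\,e^{i\Xi(\nu_p)}+O\big(n_0^Ck^{3/2-1/50}\big).$$

By (18), each pair of kicks adds $2Pb=2Pw+2Pf$ to the phase, up to $O(n_0^Ck\varepsilon^2)$. The term $2Pw$ cancels the shift of $\theta$ from $k$ to $ke^{-w}$. At $\nu_p$, successive kicks occur on a great circle at intervals $2\psi+O(n_0^C\varepsilon)$. Thus

$$\Xi(\nu_p)=\sigma L+2k\sin\psi\sum_{j=1}^nf(\mathsf R'y_j)+O(n_0^Ck\varepsilon^2),\qquad k\varepsilon^2\le k^{-1/5},$$

where $\mathsf R'$ is $\mathsf R$ times a rotation depending on $\varphi$. The average over $\mathsf R$ in (17) produces exactly $\mathcal M_{pn}(kf)$.

The main terms are the same for $U_+$ and $U_-$, so $G_+$ and $G_-$ recombine to $G$. With $\int Ge^{i\sigma L}d\sigma=1/(iL)$ we obtain

$$\int G\,\mathcal N(k+\sigma)\,d\sigma=-\tfrac12k^{3/2}W(kf;k)+O\Big(k^{3/2}\big(n_0^{-1/2}+n_0^Ck^{-1/50}\big)+M^2k^2D\log k\Big).$$

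Here the tail $n>n_0$ of (3) has been restored at the cost $O(n_0^{-1/2})$. Choosing the power $n_0$ small enough and inserting this in (7) proves Theorem 1. ∎

## 3 Applications to ground-state deformations

### 3.1 The total energy and its minimum

Let $\mathcal F$ be a linear space of smooth real functions on $S^2$ without monopole and dipole parts. Fix $K>0$ and $J'=10J+20$. We call $f\in\mathcal F$ *admissible* if $\|f\|_{C^{J'}}\le K$. Admissible deformations need not be small, and the cavities need not be convex.

To conserve the volume $4\pi/3$ we use the cavity $r<e^{f+c_f}$. The constant $c_f$ is $O(\|f\|_{L^2}^2)$. The energy of $N$ fermions is

$$E_N(f)=\sum_{j\le N}k_j^2=\max_\kappa\big[N\kappa^2-R(\kappa)\big].\tag{23}$$

Let $\bar R_0$ be the function (1) for the unit ball. From now on we put

$$k=\Big(\frac{9\pi N}2\Big)^{1/3}+\frac{3\pi}8,\qquad \bar E_N=Nk^2-\bar R_0(k),\qquad W_{\min}(k)=\inf_{a\in\mathcal F}W(a;k).$$

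Thus $\bar E_N$ is the liquid-drop energy of the sphere, and $k^{5/2}\approx N^{5/6}$.

**Theorem 2.** *For $\|f\|_{C^J}\le k^{-2/3}$,*

$$E_N(f)=\bar E_N+\frac{\mathcal A-4\pi}{32\pi}\,k^4+k^{5/2}W(kf;k)+O(k^{5/2-c}).\tag{24}$$

*The infimum over all admissible shapes is*

$$\inf_fE_N(f)=\bar E_N+k^{5/2}\big(W_{\min}(k)+o(1)\big).\tag{25}$$

*Any admissible $f_N$ that attain this infimum up to $o(N^{5/6})$ satisfy*

$$W(kf_N;k)=W_{\min}(k)+o(1),\qquad \|f_N\|_{H^1}=o(N^{-1/4}).\tag{26}$$

*Proof of (24).* By (6), the maximum in (23) is reached at $\kappa=k+\sigma$ with $\sigma=O(1)$. Our choice of $k$ makes the smooth counting function of the ball equal to $N+O(k)$. Hence

$$N\kappa^2-\bar R_0(\kappa)\le\bar E_N+Ck^2|\sigma|-C^{-1}k^3\sigma^2 .$$

The difference $\bar R_0(\kappa)-\bar R(\kappa)$ equals the surface term of (24) up to $O(k^{7/3})$. By (4) and (5),

$$\delta E(\kappa)=k^{5/2}W(kf;k)+O\big(k^{5/2}|\sigma|^{1/2}+k^{5/2-c}\big),$$

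where we take $c\le1/25$. Maximizing the $\sigma$-dependent terms gives $O(k^{7/3})$, which proves the upper bound. The choice $\sigma=0$ gives the lower bound.

*A lower bound for all shapes.* Write $\|f\|$ for the $H^1$ norm. For admissible $f$ we have the stability estimate of Fuglede [24],

$$\mathcal A-4\pi\gtrsim\|f\|^2 .\tag{27}$$

For small $f$ it follows from the expansion $\mathcal A-4\pi=\int(\frac12|\nabla f|^2-f^2)+o(\|f\|^2)$, since $\int|\nabla f|^2\ge6\int f^2$. Elsewhere it follows from compactness and the isoperimetric inequality, because for a displaced ball $\log r$ has a non-zero dipole part.

It suffices to consider shapes with $E_N(f)\le\bar E_N+k^3$. Putting $\kappa=k$ in (23) gives

$$E_N(f)\ge\bar E_N+\frac{\mathcal A-4\pi}{32\pi}\,k^4-\frac{\mathcal K-4\pi}{9\pi^2}\,k^3+\delta E(k).\tag{28}$$

With $\delta E=O(k^3)$ and (27), this shows that $\|f\|\lesssim k^{-1/2}$. Sobolev interpolation then gives
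$$\varepsilon:=\|f+c_f\|_{C^J}\lesssim\|f\|^{9/10}.$$
The second error in (5) is therefore

$$O\big(k^{4+1/40}\|f\|^{9/4}\big)=O\big(k^{-1/10}\big)\,k^4\|f\|^2 .$$

The curvature term in (28) is $O(k^3\|f\|^{9/10})$. By (4), so is the effect of $c_f$ on $k^{5/2}W$. This quantity is $O(k^{2.46})$ if $\|f\|\le k^{-3/5}$, and $o(k^4\|f\|^2)$ otherwise. All errors are thus absorbed, and for large $N$

$$E_N(f)\ge\bar E_N+C^{-1}k^4\|f\|^2+k^{5/2}W(kf;k)-Ck^{5/2-c}.\tag{29}$$

*The matching upper bound.* The function $W$ depends on $k$ only through the sequence of phase factors in (3). Let $\mathbb T$ be the closure of the set of these sequences, which is compact. On $\mathbb T$ the functions $W(a;\cdot)$ are equicontinuous, because $|\mathcal M_{pn}|\le1$.

Their infimum over $a\in\mathcal F$ with $\|a\|_{C^{J'}}\le r$ is therefore continuous, and it decreases to the continuous function $W_{\min}$ as $r\to\infty$. By Dini's theorem the convergence is uniform. For fixed $r$ and large $N$, the shapes $f=a/k$ are admissible, satisfy (24), and have a surface term $O(k^2)$. This gives the upper bound in (25). The lower bound and (26) follow from (29). ∎

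Thus the perturbative formula selects the correct ground state, and no larger admissible deformation can have an energy that is lower at the order of the shell effects. This is an asymptotic counterpart of the agreement found numerically in [6,7].

### 3.2 Even multipole deformations

**Theorem 3.** *Let $\mathcal F$ be finite-dimensional, consist of even functions, and contain the Legendre polynomial $P_2(x_3)$. Then $W_{\min}(k)\le-c_1<0$ for all $k$. The ground states satisfy $\|f_N\|\le CN^{-1/3}$ for all large $N$, and $\|f_N\|\ge C^{-1}N^{-1/3}$ on a set of $N$ of positive lower density.*

*Proof.* Let $u$ be the third component of the normal to the plane of a rotated polygon. The sum of $P_2(x_3)$ over its vertices is $-\frac n2P_2(u)$. We obtain the Fresnel integral known from [4,5]; as $t\to+\infty$,

$$\mathcal M_{pn}(tP_2)=\int_0^1e^{-iLtP_2(u)/2}\,du=\sqrt{\frac\pi{3Lt}}\;e^{iLt/4-i\pi/4}+O\Big(\frac1{Lt}\Big).$$

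At each point of $\mathbb T$, the function $t^{1/2}W(tP_2;\cdot)$ is thus, up to $O(t^{-1/2})$, an almost periodic function of $t$ with mean zero.

It does not vanish identically, because only the triangle has length $3\sqrt3$. Indeed, for $p=1$ the lengths increase with $n$, and for $p\ge2$ they are at least $4p\ge8$. The function therefore falls below a fixed negative number at arbitrarily large $t$. So $W_{\min}<0$ everywhere on $\mathbb T$, and compactness gives $c_1$.

Next let $a\in\mathcal F$ be non-zero. The function $\mathsf R\mapsto\sum_ja(\mathsf Ry_j)$ is real-analytic and has mean zero. It is not identically zero, by the orthogonality of matrix coefficients and because $Y_{l0}$ does not vanish on the equator for even $l$. Its gradient therefore vanishes only on a null set.

Integration by parts outside a small neighbourhood of this set gives $\mathcal M_{pn}(ta)\to0$ as $t\to\infty$, locally uniformly in $a$. Hence $W(a;k)\to0$ as $\|a\|\to\infty$, uniformly in $k$. By (26), $kf_N$ stays bounded.

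Finally, $W(0;k)$ is almost periodic with mean zero. It exceeds $-c_1/2$ on a relatively dense union of intervals of fixed length. For $k$ in this set, (4) and (26) keep $\|kf_N\|$ away from zero. ∎

In such a family, every large system thus lies below the liquid-drop energy by an amount of order $N^{5/6}$. It achieves this by moving the wall by at most a bounded number of wavelengths. Odd multipoles leave the centrally symmetric polygons unchanged to first order. When they are included we have proved only (25) and (26).

### 3.3 Unrestricted deformations

The situation changes when all multipoles are allowed.

**Theorem 4.** *Let $\mathcal F$ contain all smooth real functions without monopole and dipole parts. There is a constant $C_*$, independent of $N$ and $K$, such that*

$$\inf_fE_N(f)=\bar E_N-C_*\Big(\frac{9\pi N}2\Big)^{5/6}+o(N^{5/6}).\tag{30}$$

*It is given by $C_*=-\inf W(a;0)$, the infimum being taken over all smooth real $a$, and it satisfies $0.019<C_*\le\sum A_{pn}$.*

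*Proof.* The functions $1,x_1,x_2,x_3$ are linearly independent on every open subset of $S^2$. Any smooth $a$ can therefore be changed on a cap of arbitrarily small area $\epsilon$ so that it belongs to $\mathcal F$.

A randomly rotated polygon has a vertex in the cap with probability at most $n\epsilon/4\pi$. So $\mathcal M_{pn}$ changes by $O(\min(1,n\epsilon))$ and $W$ by $O(\epsilon^{1/2})$, however large the change of $a$ on the cap.

It follows that $W_{\min}(k)$ is the infimum of $W(a;k)$ over all smooth $a$. By the first identity in (4), this infimum does not depend on $k$. Equation (30) now follows from (25).

The upper bound on $C_*$ is immediate. For the lower bound, note that $W(0;k)+C_*$ is a non-negative almost periodic function with mean $C_*$. Its mean is at least the modulus of its Fourier coefficient at the length of the triangle. This modulus is

$$\tfrac12A_{13}=3^{-11/4}(2\pi)^{-1/2}>0.019 .\qquad∎$$

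The proof has a simple physical meaning. A narrow bulge or dent can take up the required volume while being missed by most short orbits, and its surface energy is of lower order. The rest of the wall is then free to adopt the most favourable position, whatever the particle number. A related survival of spherical shell structure in a partly spherical cavity was found numerically by Arita [9] for octupole shapes.

Equation (30) shows that, within the admissible class, this freedom removes the shell oscillations of the ground-state energy at their leading order. The statement is asymptotic and may require high multipoles. We have not obtained a rate for the remainder in (30), the exact value of $C_*$, or an extension to arbitrary rough cavities.
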